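\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newenvironment{introresult}[2]{\par\medskip\noindent\textbf{Theorem~\ref{#1} (#2).}\ \itshape}{\par\medskip}

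\title{\textbf{Conjugation Diameters of Special Linear Groups over the Integers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the conjugation diameters of $\SL_n(\Z)$ up to an absolute additive constant. For all large $n$ and every $k\ge1$, the worst diameter over normally generating sets of at most $k$ elements satisfies
\[
k(n+1)\le\Delta_k(\SL_n(\Z))\le k(n+1)+O(1).
\]
In particular its growth rate in $k$ is exactly $n+1$, the largest conjugation diameter of a quotient $\SL_n(\F_p)$. We also show that an individual normal generator has diameter $n/\delta+O(1)$, where $\delta$ is the least support of its reductions modulo primes. Neither error term depends on $n$, $k$ or the generators. The exact growth rate rests on a sharp local theorem: for large $n$ and $p\ge7$, every matrix in $\SL_n(\Z_p)$ is a product of $n+1$ conjugates of $g^{\pm1}$, whenever $g$ is nonscalar modulo $p$.
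\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that we are given some integer matrices of determinant one, and may use any conjugate of one of them, or of its inverse, as a factor. How many factors are needed to build every other such matrix? We call the given elements \emph{seeds} and the permitted factors \emph{letters}. For a set $S$ of seeds in a group $G$, let $\diam_S(G)$ be the least $m$ such that every element is a product of at most $m$ letters. Following K\k{e}dra, Libman and Martin \cite{KLM}, put
\[
\Delta_k(G)=\sup\{\diam_S(G): S\text{ normally generates }G,\ |S|\le k\},
\qquad \Delta(G)=\sup_k\Delta_k(G).
\]

Over a field the answer is known. For $n\ge3$, Cooke \cite{Cooke} proved that $\Delta(\SL_n(F))$ equals $n+1$ if $F$ contains a nontrivial $n$th root of unity, and equals $n$ otherwise. The group $\SL_n(\Z)$, a central example in \cite{KLM}, behaves differently: each $\Delta_k$ is finite, but $\Delta$ is infinite. A seed may be scalar modulo some primes, so different primes can need different seeds. Moreover, a word that is correct modulo many primes still has to be corrected to an identity over $\Z$. We show that the first difficulty costs exactly what the field theorem predicts, and that the second costs only a bounded number of letters.

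\subsection{Conjugation diameter over the integers}

\begin{introresult}{thm-main}{Integral diameter}
There are absolute constants $n_0$ and $\kappa_0$ such that, for all $n\ge n_0$ and $k\ge1$,
\[
k(n+1)\le\Delta_k(\SL_n(\Z))\le k(n+1)+\kappa_0 .
\]
In particular, $\Delta_k(\SL_n(\Z))/k\to n+1$ as $k\to\infty$.
\end{introresult}

The lower bound comes from $k$ elementary matrices, each of which is the only nontrivial seed modulo one prime. For the upper bound, one seed covers a congruence subgroup in $n+O(1)$ letters. The other seeds then cover the finite quotient, using $n+1$ letters each, apart from a bounded total excess at the primes $2$, $3$ and $5$.

The value of $\kappa_0$ comes from bounded generation and has not been optimised. We do not prove that it can be taken to be zero.

\subsection{A single seed}

Most seeds are much faster than a transvection. The \emph{support} $\delta_p(g)$ of an integer matrix $g$ at a prime $p$ is the codimension of its largest eigenspace over $\overline{\F}_p$. The speed of a seed over $\Z$ is that of its worst reduction.

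\begin{introresult}{thm-single}{Diameter of a normal generator}
There is an absolute constant $\kappa_1$ with the following property. If $n\ge3$, $g$ normally generates $\SL_n(\Z)$, and $\delta=\min_p\delta_p(g)$, then
\[
\frac n\delta\le\diam_{\{g\}}(\SL_n(\Z))\le\frac n\delta+\kappa_1 .
\]
\end{introresult}

Thus a matrix whose support is at least $\varepsilon n$ at every prime covers $\SL_n(\Z)$ in at most $1/\varepsilon+\kappa_1$ letters, whatever the dimension and however large its entries.

The proof removes dimensions from the target in blocks. A suitable commutator $[g,h]$ differs from the identity in $2\delta$ independent directions modulo every prime. We place conjugates of it so that each one fixes $2\delta$ more covectors and also prepares the next step. Arithmetic is needed only to find $h$ and to deal with the last few blocks.

\subsection{Exact covering over the \texorpdfstring{$p$}{p}-adic integers}

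Wasting one letter for each seed would change the growth rate in \cref{thm-main}. We therefore need a local statement with no error term.

\begin{introresult}{thm-local}{Local covering}
Let $n\ge n_0$ and $p\ge7$, and let $g\in\SL_n(\Z_p)$ be nonscalar modulo $p$. Every element of $\SL_n(\Z_p)$ is a product of $\lceil(n+1)/2\rceil$ conjugates of $g$ and $\lfloor(n+1)/2\rfloor$ conjugates of $g^{-1}$.
\end{introresult}

This is not a formal consequence of the field theorem. For a transvection seed, every word of $n+1$ letters that represents the identity modulo $p$ is a singular point of the product map, so Hensel's lemma does not lift it. We treat such targets by working at the first power of $p$ at which they become nontrivial.

\subsection{Related work and contributions}

\begin{itemize}
\item \textbf{Integral diameter (\cref{thm-main}).} K\k{e}dra, Libman and Martin \cite{KLM} proved that $\Delta_k(\SL_n(\Z))$ grows linearly in $k$, with an upper bound of order $n^2k$. Trost \cite{Trost} obtained the correct order $nk$. These results leave a multiplicative gap, which we replace by an additive constant independent of both parameters. Our lower bound combines the choice of seeds in \cite{KLM} with the transvection lengths of Ellers and Lausch \cite{EL}, recovered in \cite{Cooke}.

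\item \textbf{Single seeds (\cref{thm-single}).} For the finite groups $\mathrm{PSL}_n(\F_q)$, the diameter of a class is comparable to $n/\delta$ by the theorem of Liebeck and Shalev \cite{LS}. The integral bounds above do not improve as the support grows. Our peeling step is a block form of Sourour's factorisation \cite{Sourour}. The case $r=1$ of \cref{lem-free} over $\Z$ is due to Laffey and Reams \cite{LR}. Extracting unipotent elements from double commutators is standard; see \cite{KLM,AM}.

\item \textbf{Local covering (\cref{thm-local}).} Over fields, the corresponding bounds are due to Lev \cite{Lev} and Cooke \cite{Cooke}. Lifting a factorisation whose factors have scalar common centraliser is the method of Avni, Gelander, Kassabov and Shalev \cite{AGKS}. Trading pairs of letters for pairs of transvections also occurs in the appendix to \cite{Cooke}. The new point is the treatment of the singular targets without an extra letter.
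\end{itemize}

\subsection{Organisation of the paper}

\begin{itemize}
\item \textbf{\Cref{sec-words}} fixes notation, proves the lower bounds and states the arithmetic inputs.
\item \textbf{\Cref{sec-blocks}} develops blocks and the peeling step.
\item \textbf{\Cref{sec-single}} covers congruence subgroups and proves \cref{thm-single}.
\item \textbf{\Cref{sec-local}} proves \cref{thm-local}.
\item \textbf{\Cref{sec-main}} proves \cref{thm-main}.
\end{itemize}

\section{Conjugacy words, support and lower bounds}\label{sec-words}

\subsection{Support and level}

Throughout, $n\ge3$ and $[g,h]=ghg^{-1}h^{-1}$. We write $C_g$ for the conjugacy class of $g$ in the special linear group under discussion, and put
\[
D_g=C_gC_g^{-1}.
\]
The set $D_g$ contains $1$ and every commutator $[g,h]$, and is closed under inversion and conjugation. Conjugation-invariant sets commute with one another, so the order of the signs in a word never matters. We write $\Gamma(N)$ for the subgroup of matrices of determinant one that are congruent to $1$ modulo $N$.

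\begin{definition}[Support and level]
The \emph{support} of a square matrix $E$ over a field $F$ is $\min_{\lambda\in\overline F}\rank(E-\lambda)$. For a matrix over $\Z$ or $\Z_p$, the support of its reduction modulo $p$ is denoted by $\delta_p(E)$. The \emph{level} of a nonscalar $g\in\SL_n(\Z)$ is the largest integer $N$ such that $g$ is scalar modulo $N$.
\end{definition}

If $g$ has level $N$, then $g=c+NE$ with $c\in\Z$ and $\delta_p(E)\ge1$ for every $p$. A normally generating set must contain, for each prime $p$, a seed that is nonscalar modulo $p$. Over $\Q$ or $\F_p$, an eigenvalue whose eigenspace has dimension greater than $n/2$ lies in the ground field.

\subsection{Lower bounds}

Both lower bounds are already visible in finite quotients. We use freely that $\SL_n(\Z)\to\SL_n(\Z/N)$ is surjective.

\begin{lemma}[Lower bounds]\label{lem-lower}
\begin{enumerate}[label=(\roman*)]
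\item We have $\Delta_k(\SL_n(\Z))\ge k(n+1)$.
\item If $\delta_p(g)=\delta\ge1$ for some prime $p$, then $\diam_{\{g\}}(\SL_n(\Z))\ge n/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose distinct primes $p_1,\dots,p_k\equiv1\pmod n$ and put $g_i=1+(\prod_{j\ne i}p_j)E_{12}$. These matrices generate a group containing $1+E_{12}$, so they normally generate. Choose $X$ congruent to a nonidentity scalar modulo every $p_i$. Modulo $p_i$, the seed $g_i$ is a transvection and the others are trivial. A nonidentity scalar is not a product of $n$ or fewer transvections \cite[Proposition 7]{EL}. Every word for $X$ therefore uses each seed at least $n+1$ times.

(ii) If $\delta=n-1$, the bound says only that the diameter exceeds one, which is clear. Otherwise $g$ has an eigenspace of codimension $\delta$ modulo $p$ whose eigenvalue $\lambda$ has degree less than $n$ over $\F_p$. Intersecting eigenspaces shows that a product of $m<n/\delta$ letters has a power of $\lambda$ as an eigenvalue. It cannot equal a matrix whose characteristic polynomial is irreducible modulo $p$. Such a matrix exists: lift a generator of the norm-one subgroup of $\F_{p^n}^\times$.
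\end{proof}

\subsection{Arithmetic inputs}

The upper bounds use three published results.

\begin{proposition}[Bounded generation and a sieve]\label{prop-inputs}
\begin{enumerate}[label=(\roman*)]
\item For each $w\ge3$ there is $b(w)$ such that, for every $N\ge1$, each element of $\Gamma(N)\le\SL_w(\Z)$ is a product of at most $b(w)$ conjugates of elementary matrices $1+aE_{ij}$ with $N\mid a$.
\item There is an absolute constant $b$ such that, for every $w\ge3$, each element of $\SL_w(\Z)$ is a product of at most $b$ upper or lower unitriangular matrices.
\item Let $\mathcal Z$ be a closed subscheme of an affine space over $\Z$ whose generic fibre has codimension at least two. Suppose that for every $p$ some $\F_p$-point lies outside $\mathcal Z$. Then some integer point lies outside $\mathcal Z$ modulo every prime.
\end{enumerate}
\end{proposition}

Part (i) combines the theorem of Carter, Keller and Paige, presented in \cite{Morris}, with \cite{BMS}; an explicit bound is given in \cite{Gvozdevsky}. Part (ii) is due to Dennis and Vaserstein \cite{DV}, building on Carter and Keller \cite{CK}; see also \cite[Theorem 1.7]{AM}. By density and compactness it holds over $\Z_p$ too. Part (iii) follows from Ekedahl's sieve \cite{Ekedahl,PS}.

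\section{Blocks and peeling}\label{sec-blocks}

In this section $R$ is one of $\Z$, $\Z_p$ and $\F_p$, the element $N\in R$ is nonzero, and $V=R^n$. A \emph{summand} means a direct summand, and a \emph{split} map means a split injection. The kernel of a map between free modules is always a summand.

We shall twice use an elementary fact about linear maps $\pi,\pi'$ between two vector spaces:
\begin{equation}\label{eq-proportional}
\text{if }\rank\pi\ge2\text{ and }\pi'(w)\in\langle\pi(w)\rangle\text{ whenever }\pi(w)\ne0,\text{ then }\pi'=\varepsilon\pi
\end{equation}
for some scalar $\varepsilon$. To see this, compare the ratios at $w$, $w'$ and $w+w'$ when $\pi(w)$ and $\pi(w')$ are independent. The vectors outside $\ker\pi$ span the source.

\subsection{Blocks}

We need matrices that move the same number of directions modulo every prime, once their level has been divided out.

\begin{definition}[Blocks]
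A \emph{block} of \emph{size} $\rho$ and \emph{level} $N$ is an invertible matrix
\[
Z=1+NU\Phi,
\]
where $U\colon R^\rho\to V$ is split and $\Phi\colon V\to R^\rho$ is surjective. Its \emph{type} is $M=\Phi U$, and we write $\mu=1+NM$.
\end{definition}

We have $\det Z=\det\mu$ and $Z^{-1}=1-NU\mu^{-1}\Phi$. A block of size one and level one is a transvection or a one-direction dilation, and $\mu$ is its multiplier.

\begin{lemma}[Normal form]\label{lem-normal}
Let $n\ge3\rho$, let $U\colon R^\rho\to V$ be split, and let $\Phi\colon V\to R^\rho$ be surjective. Then
\[
V=\im U\oplus\im e\oplus V_0,\qquad \Phi e=1,\quad\Phi V_0=0,
\]
for some $e\colon R^\rho\to V$ and some summand $V_0$. Consequently, blocks of the same level and of similar types are conjugate under $\SL_n(R)$.
\end{lemma}

\begin{proof}
Let $V'$ be a complement to $\im U$. The kernel of $\Phi|_{V'}$ contains a summand $L$ of $V'$ of rank $\rho$. Choose $y\colon V'\to R^\rho$ to be an isomorphism on $L$ and zero on a complement to $L$. The graph $\{v+Uyv:v\in V'\}$ is another complement to $\im U$. Its image under $\Phi$ contains $\Phi V'$ and $\im\Phi U$, so it is all of $R^\rho$. Splitting this surjection gives $e$ and $V_0$.

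In this decomposition the matrix of a block depends only on $N$ and $M$. The determinant of a change of basis can be corrected on $V_0\ne0$.
\end{proof}

\subsection{Free matrices}

The property that produces blocks from a seed is also the property that lets a block act efficiently on a target.

\begin{definition}[Free matrices]
An endomorphism $B$ of a free module $H$ is \emph{$r$-free} if there is $e\colon R^r\to H$ such that $(e,Be)\colon R^{2r}\to H$ is split.
\end{definition}

In that case choose $\psi\colon H\to R^r$ with $\psi e=0$ and $\psi Be=1$. Evaluating on $(e,Be)$ shows that $(\psi,\psi B)\colon H\to R^{2r}$ is surjective. Over a field, being $1$-free just means being nonscalar.

\begin{lemma}[Support implies freeness]\label{lem-free}
Let $n\ge6r$. If $E\in M_n(R)$ has support at least $r$ over every residue field of $R$, then $E$ is $r$-free.
\end{lemma}

\begin{proof}
First let $R=\F_p$, and let $\delta$ be the support. If $\delta\le2r-2$, then $E-\lambda=U\Phi$ for some $\lambda\in\F_p$, with both $U$ and $\Phi$ of rank $\delta$. The map $e$ of \cref{lem-normal} satisfies $(E-\lambda)e=U$, so $E$ is $\delta$-free and hence $r$-free.

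If $\delta\ge2r-1$, choose the columns of $e$ successively. Suppose that $j<r$ have been chosen, and let $\pi$ be the quotient map by the span of these columns and their images. If there were no $w$ with $\pi w$ and $\pi Ew$ independent, then \eqref{eq-proportional} would give $\pi E=\varepsilon\pi$. This would imply $\delta\le2j$, a contradiction. The case $R=\Z_p$ follows by lifting.

Now let $R=\Z$. The support over $\Q$ is at least $r$. If it equals $r$, then some $E-\lambda$ with $\lambda\in\Z$ has rank $r$ over $\Q$ and modulo every prime. Thus $E-\lambda=U\Phi$ with $U$ split and $\Phi$ surjective, and \cref{lem-normal} applies again.

Otherwise consider the locus in $\Hom(R^r,V)$ where the maximal minors of $(e,Ee)$ vanish. Over $\overline\Q$ it consists of the $e$ with $ex+Eey=0$ for some $(x,y)\ne0$. Independent pairs $x,y$ impose $n$ linear conditions and move in a projective family of dimension $2r-1$. Dependent pairs give an equation $(\alpha+\beta E)ez=0$, with $[z]\in\mathbb P^{r-1}$ and $[\alpha:\beta]\in\mathbb P^1$. This imposes $n$ conditions, except at finitely many points $[\alpha:\beta]$, where it imposes at least $r+1$. The locus therefore has codimension at least two. By the field case and \cref{prop-inputs}(iii), some integral $e$ has coprime minors.
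\end{proof}

\begin{lemma}[Blocks from commutators]\label{lem-commutator}
Let $g=c+NE\in\SL_n(R)$, where $c\in R$ and $E$ is $r$-free. Then $D_g$ contains a block of size $2r$ and level $N$.
\end{lemma}

\begin{proof}
Choose $e$ and $\psi$ as above for $E$, and put $h=1+e\psi\in\SL_n(R)$. Then
\[
[g,h]-1=(gh-hg)g^{-1}h^{-1}
=N\,\begin{pmatrix}Ee&-e\end{pmatrix}\begin{pmatrix}\psi\\ \psi E\end{pmatrix}g^{-1}h^{-1}.\qedhere
\]
\end{proof}

\subsection{The peeling step}

For a summand $H$ of $V$, let
\[
P(H)=\{X\in\GL(V):(X-1)V\subseteq H\}.
\]
We shall shrink $H$ by multiplying by a block. There is some freedom in placing that block, and the next lemma uses it to keep the target free.

\begin{lemma}[Restoring freeness]\label{lem-restore}
Let $\Phi\colon H'\to R^\rho$ be a surjection from a free module, and let $K'$ be a summand of $H'$ of corank $\rho$. Suppose that $\rank H'\ge3\rho$, or that $R$ is local and $\rank H'\ge2\rho$. Then there is $e\colon R^\rho\to H'$ with $\Phi e=1$ such that every coset of $\Hom(R^\rho,K')$ in $\Hom(R^\rho,H')$ contains a map $y$ with $(e,y)$ split.
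\end{lemma}

\begin{proof}
Put $K=\ker\Phi$. In the first case take any $e$ with $\Phi e=1$, and a summand $L$ of rank $\rho$ in $K\cap K'$. In the second, let $\im e$ be a common complement to $K$ and $K'$, which exists over the residue field and lifts. Then take any summand $L$ of $K'$ of rank $\rho$.

In both cases there is a projection $\varpi\colon H'\to L$ that kills $\im e$. Each coset contains a map $y$ for which $\varpi y$ is an isomorphism. The composite of $(e,y)$ with $(\Phi,\varpi)$ is then invertible.
\end{proof}

\begin{lemma}[Peeling]\label{lem-peel}
Let $X=1+NB\in P(H)$, with $B|_H$ being $\rho$-free. Let $M\in M_\rho(R)$ be such that $\mu=1+NM$ is invertible. There are a block $Z=1+NU\Phi$ of type $M$ and a summand $H'$ such that
\[
H=\im U\oplus H',\qquad\Phi H'=R^\rho,\qquad XZ^{-1}=1+NB'\in P(H').
\]
If $\rank H\ge4\rho$, or if $R$ is local and $\rank H\ge3\rho$, we can also arrange that $B'|_{H'}$ is $\rho$-free.
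\end{lemma}

\begin{proof}
Choose $\psi\colon V\to R^\rho$ with $(\psi,\psi B)$ surjective on $H$. Put $\Phi=\psi B$ and $H'=H\cap\ker\psi$. Choose $U\colon R^\rho\to H$ with $\psi U=1$ and $\Phi U=M$. Then $\psi Z=\psi+N\Phi=\psi X$, so $XZ^{-1}\in P(H')$. Moreover
\begin{equation}\label{eq-remainder}
B'=B-XU\mu^{-1}\Phi .
\end{equation}

We may alter $U$ by any map into $K=H'\cap\ker\Phi$. Since $\psi X$ vanishes on $K$, the module $XK$ is a summand of $H'$ of corank $\rho$. For $e\colon R^\rho\to H'$ with $\Phi e=1$, equation \eqref{eq-remainder} shows that $B'e$ runs through a coset of $\Hom(R^\rho,XK)$ as $U$ varies. Apply \cref{lem-restore}.
\end{proof}

\subsection{Covering by blocks}

Peeling stops when only a few blocks' worth of dimensions remain. We finish with unipotent matrices of a simple kind.

\begin{lemma}[Square-zero matrices]\label{lem-square}
Let $Z$ be a block of size $\rho$ and level $N$, with $n\ge3\rho$. If $Y\in M_n(R)$ has $Y^2=0$ and rank at most $j\rho$, then $1+NY$ is a product of $2j$ conjugates of $Z^{\pm1}$ under $\SL_n(R)$.
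\end{lemma}

\begin{proof}
Dividing a basis of a complement to $\ker Y$ into $j$ parts writes $Y=\sum Y_i$, with $\rank Y_i\le\rho$ and all $Y_iY_l=0$. We may therefore assume that $j=1$.

Use the decomposition in \cref{lem-normal}, and choose $\chi\colon V\to R^\rho$ with $\chi U=1$ and $\chi V_0=0$. For any $y\colon R^\rho\to V_0$ we have $Zy=y$, so
\[
[Z,1+y\chi]=1+y\chi(Z^{-1}-1)=1-Ny\mu^{-1}\Phi .
\]
This gives $1+NY$ for every $Y$ that kills $\ker\Phi$ and has image in $V_0$. A general $Y$ has this form after conjugation. Indeed, its image lies in a summand of rank $\rho$, which in turn lies in a summand of corank $\rho$ contained in $\ker Y$.
\end{proof}

\begin{proposition}[Covering by one class of blocks]\label{prop-cover}
There is an absolute integer $\kappa$ with the following property. Let $R$ be $\Z$ or $\Z_p$, and let $Z\in\SL_n(R)$ be a block of size $\rho$ and level $N$, with $n\ge9\rho$. Suppose that $N=1$, or that $R=\Z$ and $\rho=2$. Then every element of $\Gamma(N)$ is a product of at most $n/\rho+\kappa$ conjugates of $Z^{\pm1}$.
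\end{proposition}

\begin{proof}
Let $X=1+NB\in\Gamma(N)$, and fix any surjection $\Phi\colon V\to R^\rho$. For $y\colon R^\rho\to\ker\Phi$,
\[
X(1+Ny\Phi)=1+N(B+Xy\Phi).
\]
By \cref{lem-restore}, with $K'=X\ker\Phi$, we can choose $y$ so that $B+Xy\Phi$ is $\rho$-free. By \cref{lem-square}, this costs two factors.

Now apply \cref{lem-peel} repeatedly, always with the type of $Z$. The blocks used are conjugate to $Z$ by \cref{lem-normal}. After at most $n/\rho$ steps we are left with $X'\in P(H)\cap\Gamma(N)$, where $\rank H<4\rho$. On a complement to $H$, the kernel of $X'-1$ has corank at most $\rank H$. In a suitable basis we therefore have $X'=X''\oplus1$, with $X''\in\SL_w(R)$ and $w=8\rho$.

If $R=\Z$ and $\rho=2$, then $w=16$. \Cref{prop-inputs}(i) and \cref{lem-square} express $X'$ in at most $2b(16)$ factors.

Suppose that $N=1$. By \cref{prop-inputs}(ii) and \cref{lem-square}, it suffices to write each unitriangular $w\times w$ matrix as a product of four matrices $1+Y$ with $Y^2=0$. Each such $Y$ has rank at most $4\rho$. Multiplying by two such matrices, supported on the odd and on the even superdiagonal positions, makes every superdiagonal entry equal to $1$. All upper unitriangular matrices with this superdiagonal are similar over $R$, because they have a cyclic vector and the same characteristic polynomial. One of them is itself a product of two such matrices. Lower unitriangular matrices are treated by transposition.
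\end{proof}

\section{Congruence subgroups and single seeds}\label{sec-single}

Combining the block from a commutator with \cref{prop-cover} gives estimates with bounded error. The first one shows that a seed reaches the whole congruence subgroup of its own level.

\begin{proposition}[Covering with a bounded excess]\label{prop-excess}
Let $n\ge18$ and put $m=\lceil n/2\rceil+\kappa$.
\begin{enumerate}[label=(\roman*)]
\item If $g\in\SL_n(\Z)$ is nonscalar of level $N$, then $\Gamma(N)\subseteq D_g^m$.
\item If $p$ is any prime and $g\in\SL_n(\Z_p)$ is nonscalar modulo $p$, then $D_g^m=\SL_n(\Z_p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $g=c+NE$ with $E$ nonscalar over every residue field, taking $N=1$ in (ii). By \cref{lem-free,lem-commutator}, the set $D_g$ contains a block of size two and level $N$. Apply \cref{prop-cover}, recalling that $1\in D_g$.
\end{proof}

\begin{theorem}[Diameter of a normal generator]\label{thm-single}
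There is an absolute constant $\kappa_1$ with the following property. If $n\ge3$, $g$ normally generates $\SL_n(\Z)$, and $\delta=\min_p\delta_p(g)$, then
\[
\frac n\delta\le\diam_{\{g\}}(\SL_n(\Z))\le\frac n\delta+\kappa_1 .
\]
\end{theorem}

\begin{proof}
The lower bound is \cref{lem-lower}(ii). Since $\Delta_1(\SL_n(\Z))$ is finite for each $n\ge3$ \cite{KLM}, we may assume that $n\ge18$.

Put $r=\min(\delta,\lfloor n/18\rfloor)$. By \cref{lem-free,lem-commutator}, the set $D_g$ contains a block of size $2r$ and level one. Each conjugate of this block or of its inverse costs two letters. \Cref{prop-cover} bounds the diameter by $n/r+2\kappa$, and $n/r\le\max(n/\delta,36)$.
\end{proof}

\section{Exact covering over the \texorpdfstring{$p$}{p}-adic integers}\label{sec-local}

We now remove the excess from \cref{prop-excess}(ii). Put $n_0=\max(36,4\kappa)$. Let $\sigma=1$ if $n$ is even and $\sigma=0$ if $n$ is odd. The set
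\[
\Omega_g=D_g^{(n+1-\sigma)/2}\,C_g^{\sigma}
\]
consists of words of exactly $n+1$ letters.

\begin{theorem}[Local covering]\label{thm-local}
Let $n\ge n_0$ and $p\ge7$, and let $g\in\SL_n(\Z_p)$ be nonscalar modulo $p$. Then $\Omega_g=\SL_n(\Z_p)$.
\end{theorem}

Seeds of support at least two have letters to spare. If $\delta_p(g)\ge2$, then $D_g$ contains a block of size four and level one, by \cref{lem-free,lem-commutator}. Since $n/4+\kappa\le n/2$, \cref{prop-cover} proves the theorem for such $g$.

For the rest of the section assume that $\delta_p(g)=1$. Thus
\[
g\equiv c\,(1+u\varphi)\pmod p,\qquad\theta=1+\varphi(u),
\]
for a scalar $c\in\F_p^\times$, a nonzero vector $u$ and a nonzero covector $\varphi$. Fix a target $X\in\SL_n(\Z_p)$, and let $\overline X$ be the reduction of $X$ modulo $p$, divided by $c^\sigma$. Then $\det\overline X=\theta^\sigma$.

\subsection{Targets reached by lifting}

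When the peeling construction over $\F_p$ produces no trivial factor, it produces a smooth point of the product map.

\begin{lemma}[Smooth factorisations]\label{lem-smooth}
If $\theta\ne1$, or if $\dim\ker(\overline X-1)\le1$, then $X\in\Omega_g$.
\end{lemma}

\begin{proof}
Fix signs $\varepsilon_0,\dots,\varepsilon_n$ with sum $\sigma$. We first work over $\F_p$, with blocks of size one and level one.

Choose a block $Z_0=1+u_0\varphi_0$ of multiplier $\theta^{\varepsilon_0}$ such that $Y=\overline XZ_0^{-1}$ is nonscalar and, if $\theta=1$, such that $Y-1$ is invertible. At most one block makes $Y$ scalar. When $\theta=1$, the second requirement is that $\overline X-1-u_0\varphi_0$ be invertible. If $\overline X-1$ is invertible, let $\varphi_0$ kill $u_0$ and $(\overline X-1)^{-1}u_0$. If its kernel is a line $\langle f\rangle$, take $u_0$ outside both its image and $\langle f\rangle$, and take $\varphi_0(u_0)=0$ and $\varphi_0(f)\ne0$. In either case rescaling $\varphi_0$ gives more than one choice.

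Apply \cref{lem-peel} to $Y$ a total of $n-1$ times, with multipliers $\theta^{\varepsilon_1},\dots,\theta^{\varepsilon_{n-1}}$. This gives
\[
Y=Z_n\cdots Z_1,\qquad Z_j=1+u_j\varphi_j,
\]
where $Z_n$ is the final remainder. Its determinant is $\theta^{\varepsilon_n}$. It is not the identity: this is clear if $\theta\ne1$, and follows from $\rank(Y-1)=n$ if $\theta=1$. The vectors $u_1,\dots,u_n$ form a basis, and for each $j<n$ there is $l>j$ with $\varphi_j(u_l)\ne0$.

A matrix $z$ commuting with every $Z_j$ satisfies $zu_j=\lambda_ju_j$ and $\varphi_jz=\lambda_j\varphi_j$ for some scalars $\lambda_j$. Thus $\varphi_j(u_l)\ne0$ forces $\lambda_j=\lambda_l$, and $z$ is scalar.

By \cref{lem-normal}, we have found a point over $X$ modulo $p$ of the map
\[
\SL_n^{n+1}\to\SL_n,\qquad(\gamma_j)_j\mapsto\prod_j\gamma_jg^{\varepsilon_j}\gamma_j^{-1},
\]
with the factors in the order $n,\dots,0$. Each $Z_j$ commutes with a matrix of nonzero trace, so $1-\operatorname{Ad}Z_j$ has the same image on $\mathfrak{sl}_n$ as on $\mathfrak{gl}_n$. The annihilator of the image of the differential under the trace form is therefore the common centraliser of the $Z_j$, which consists of scalars. The differential is onto $\mathfrak{sl}_n$, and Hensel's lemma lifts the point to $\Z_p$.
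\end{proof}

\subsection{Peeling without loss}

We may now assume that $\theta=1$, so that $g$ is a scalar multiple of a transvection modulo $p$. Here we work directly over $\Z_p$, at a level $N=p^a$ with $a\ge0$.

\begin{definition}[Admissible blocks]
A block is \emph{admissible} if it has size two and determinant one, its type $M$ is nonscalar modulo $p$, and $-\det M$ is a nonzero square modulo $p$.
\end{definition}

The determinant condition says that $\tr M+N\det M=0$. For $a\ge1$, any traceless matrix modulo $p$ lifts to a solution of this equation. For $a=0$ we have $-\det M=\tr\mu-2$.

\begin{lemma}[Admissible blocks cost two letters]\label{lem-admissible}
Every admissible block, of any level $N=p^a$, belongs to $D_g$.
\end{lemma}

\begin{proof}
Choose $v$ and $\chi$ over $\Z_p$ with $\chi(v)=0$ and $\varphi(v)\equiv\chi(u)\equiv1\pmod p$. Put $h=1+Nv\chi$, $\alpha=\chi(g^{-1}v)$ and $\beta=\chi(gv)$. Then
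\[
[g,h]=1+N\begin{pmatrix}gv&v\end{pmatrix}\begin{pmatrix}\chi g^{-1}-N\alpha\chi\\-\chi\end{pmatrix},
\qquad M=\begin{pmatrix}-N\alpha\beta&\alpha\\-\beta&0\end{pmatrix}.
\]
Since $\alpha\equiv-c^{-1}$ and $\beta\equiv c$, the matrix $M$ is invertible, and $[g,h]$ is an admissible block. Rescaling $\chi$ makes $-\det M=-\alpha\beta$ any prescribed square in $\Z_p^\times$.

An admissible type has a cyclic vector, and its determinant determines its trace. It is therefore determined up to similarity by its determinant, and \cref{lem-normal} completes the proof.
\end{proof}

There are two kinds of target that can be peeled all the way to the identity.

\begin{definition}[Prepared matrices]
A matrix $Y=1+NB\in P(H)$ of determinant one is \emph{prepared on $H$} if either
\begin{enumerate}[label=(\alph*)]
\item $B|_H$ is $2$-free; or
\item $a\ge1$, and modulo $p$ we have $B|_H\equiv\lambda+f\eta$, for a nonzero scalar $\lambda$, a nonzero vector $f$ and a nonzero covector $\eta$.
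\end{enumerate}
\end{definition}

\begin{lemma}[Exact peeling]\label{lem-exact}
If $Y$ is prepared on $H$ and $\rank H=2j\ge4$, then $Y$ is a product of $j$ admissible blocks.
\end{lemma}

\begin{proof}
A remainder $1+NB'\in P(H')$ with $\rank H'=2$ is a block of type $B'|_{H'}$ as soon as this restriction is invertible. It suffices to reach such a remainder with admissible type.

\textbf{Case (a).} Use \cref{lem-peel}, with any admissible type, until $\rank H=4$. In the next step, $(\psi,\Phi)$ is an isomorphism on $H$. Define $U_0$ and $e$ by
\[
\psi U_0=1,\quad\Phi U_0=0,\qquad\psi e=0,\quad\Phi e=1.
\]
A block of type $M$ has $U=U_0+eM$, and hence $Z^{-1}e=(e-NU_0)\mu^{-1}$. In the basis $e$ of $H'$, the remainder $YZ^{-1}$ therefore acts by
\[
\mu'=\Gamma\mu^{-1},\qquad\Gamma=\Phi Y(e-NU_0).
\]
The matrix $\Gamma\in\SL_2(\Z_p)$ is congruent to $1$ modulo $N$ and does not depend on $M$. We must choose $M$ so that both $M$ and $M'=(\mu'-1)/N$ are admissible. This can be checked modulo $p$.

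If $a\ge1$, then $M+M'$ is congruent to the traceless matrix $(\Gamma-1)/N$. If that matrix vanishes modulo $p$, take $M\equiv\diag(1,-1)$. Otherwise, after a change of basis, use
\[
\begin{pmatrix}0&x\\1&0\end{pmatrix}=\begin{pmatrix}1&x\\0&-1\end{pmatrix}+\begin{pmatrix}-1&0\\1&1\end{pmatrix}.
\]

If $a=0$, we need $\Gamma=\mu'\mu$ in $\SL_2(\F_p)$, with both factors nonscalar and with each trace exceeding $2$ by a nonzero square. Put $d=\diag(4,1/4)$. This is nonscalar because $p\ge7$, and $\tr d-2=9/4$. If $\Gamma\ne-1$, then $\Gamma$ is conjugate to a matrix with upper left entry $1$. That matrix is a product $L_1L_2$ of a lower and an upper unitriangular matrix, and we use $(L_1d^{-1})(dL_2)$.

If $\Gamma=-1$, choose $x,y\in\F_p^\times$ with $x^2+y^2=-4$. This is possible because the conic has at least $p-1$ points, of which at most four have $xy=0$. Take $\mu$ nonscalar of trace $2+x^2$. Then $\mu'=-\mu^{-1}$ has trace $2+y^2$.

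\textbf{Case (b).} Choose $\psi=(\psi_1,\psi_2)$ with $\psi_1(f)\equiv1$ and $\psi_2(f)\equiv0$, such that $\psi_1,\psi_2,\eta$ are independent on $H$ modulo $p$. Put $\Phi=\psi B$ and $H'=H\cap\ker\psi$. Choose $U=(u_1,u_2)$ in $H$ with
\[
\psi U=1,\qquad\eta U\equiv(-2\lambda,0),\qquad u_1\not\equiv f.
\]
The last condition can be arranged because $\rank H\ge4$. Then $M=\Phi U\equiv\diag(-\lambda,\lambda)$. The quantity $\tr M+N\det M$ is affine in $u_1$, and has unit derivative along a vector of $H'$ on which $\eta$ is nonzero. Altering $u_1$ by a multiple of $p$ therefore makes it vanish, and $Z=1+NU\Phi$ is admissible.

As before, $YZ^{-1}\in P(H')$. Equation \eqref{eq-remainder} gives
\[
B'|_{H'}\equiv\lambda+(f-u_1)\eta\pmod p,
\]
so we remain in case (b). When the rank reaches two, $B'|_{H'}$ is traceless modulo $p$ and has eigenvalue $\lambda$. Its eigenvalues are $\pm\lambda$, so it is admissible.
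\end{proof}

\subsection{Preparing the target}

Exact peeling uses one letter for each dimension, which leaves one spare letter with which to prepare the target. In odd dimension we use two letters to remove one dimension.

\begin{lemma}[The first two letters]\label{lem-two}
Suppose that $n$ is odd, $X\ne1$ and $\dim\ker(\overline X-1)\ge2$. There is an admissible block $Z$ such that $XZ^{-1}$ is prepared on a summand of rank $n-1$.
\end{lemma}

\begin{proof}
Write $X=1+NB$ with $N=p^a$ and $B\not\equiv0\pmod p$. We choose covectors $\psi$ and $\eta$, put $\Phi=(\psi B,\eta)$ and $H=\ker\psi$, and take $U=(u_1,u_2)$ with $\psi U=(1,0)$. Then $Z=1+NU\Phi$ satisfies $\psi Z=\psi X$. Hence $XZ^{-1}=1+NB'\in P(H)$, with $B'$ given by \eqref{eq-remainder}.

If $B$ is nonscalar modulo $p$, choose $\psi,\psi B,\eta$ independent modulo $p$, and let $\Phi U$ be any admissible type. We may alter $U$ by any map into $K=H\cap\ker\Phi$, and $XK$ is a summand of $H$ of corank two. \Cref{lem-restore} makes $B'|_H$ $2$-free, exactly as in \cref{lem-peel}.

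If $B\equiv\lambda$ is scalar, then $a\ge1$ by the hypothesis on $\overline X$. Choose $\psi,\eta$ independent modulo $p$, and let $\eta U=(0,y)$, where $y\equiv-\lambda$ is chosen to make $\det Z=1$. The type is congruent to $\diag(\lambda,-\lambda)$, and $B'|_H\equiv\lambda-u_2\eta$. This is case (b).
\end{proof}

In even dimension a single letter will suffice unless $\overline X=1$. In that case we use three letters to remove two dimensions. The correct level is the first one at which the seed or the target departs from its model modulo $p$.

\begin{lemma}[The first three letters]\label{lem-three}
Suppose that $n$ is even and $\overline X=1$. There is $T\in D_gC_g$ such that $XT^{-1}$ is either the identity or prepared on a summand of rank $n-2$.
\end{lemma}

\begin{proof}
Here a transvection over $\Z_p$ means a block of size one, level one and type zero. These are all conjugate. For $u_1,u_2\in\ker\varphi$ independent modulo $p$, and $u_3=u_1+u_2$, the transvections $t_i=1+u_i\varphi$ satisfy $t_1t_2t_3^{-1}=1$.

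Consider the integers $a\ge1$ for which there are a unit $c$ and a transvection $t$ with
\[
X\equiv c,\qquad g\equiv ct\pmod{p^a}.
\]
The value $a=1$ occurs. If every $a$ occurs, compactness gives $X=c$ and $g=ct$, and we take $T=(ct_1)(ct_2)(ct_3)^{-1}$. Otherwise let $a$ be maximal, put $N=p^a$, and write
\[
X=c(1+NB),\qquad g=c(1+NE)t .
\]
Choose conjugates $g_i=c(1+NE_i)t_i$ of $g$, and put $T=g_1g_2g_3^{-1}$. Then $XT^{-1}=1+NB'$, where
\[
B'\equiv B-E_1-t_1E_2t_1^{-1}+E_3\pmod p .
\]
Until the last step of the proof we calculate modulo $p$. Put $W=\langle u_1,u_2\rangle$. For an endomorphism $A$, let $\pi(A)\colon\ker\varphi\to V/W$ be the induced map. Set
\[
\pi_0=\pi(B')=\pi(B-E_1-E_2+E_3).
\]

\textbf{Step 1: we can arrange that $\pi_0\ne0$.} Suppose not. Take $v\in\ker\varphi$ and a covector $\chi$ that kills $u_1$ and $v$. The matrices $1+jv\chi$ commute with $t_1$, so we may conjugate $E_1$ by them. Comparing $j=1$ with $j=-1$ gives $\pi([v\chi,E_1])=0$, where the bracket is the additive commutator. That is,
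\begin{equation}\label{eq-variation}
\chi(E_1x)\,v-\chi(x)\,E_1v\in W\qquad(x\in\ker\varphi).
\end{equation}
Choosing $\chi$ and $x$ with $\chi(x)=1$ shows that $E_1v\in\langle v\rangle+W$ for every $v\in\ker\varphi$. By \eqref{eq-proportional}, we have $\pi(E_1-\varepsilon)=0$ for some scalar $\varepsilon$. Now \eqref{eq-variation}, with $v\notin W$, shows that every $\chi$ killing $u_1$ also kills $(E_1-\varepsilon)\ker\varphi$. Thus
\begin{equation}\label{eq-rankone}
(E_1-\varepsilon)\ker\varphi\subseteq\langle u_1\rangle .
\end{equation}

This is a property of the pair $(E,t)$, so it holds for each $(E_i,t_i)$ and for every choice of $\varphi,u_1,u_2$. Hence $\pi_0=\pi(B-\varepsilon)$ for every such choice. If $B\ne\varepsilon$, take $x$ with $(B-\varepsilon)x\ne0$. Choosing $\varphi$ to kill $x$, and $W$ not to contain $(B-\varepsilon)x$, gives $\pi_0\ne0$.

It follows that $B=\varepsilon$. Put $c'=c(1+N\varepsilon)$, so that $X\equiv c'\pmod{Np}$. By \eqref{eq-rankone}, we can write $(E_1-\varepsilon)t_1=u_1\eta+y\varphi$. Therefore
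\[
g_1/c'\equiv1+(u_1+Ny)(\varphi+N\eta)\pmod{Np}.
\]
Its determinant is $1$ modulo $Np$, since $\det g=\det X=1$. It is thus congruent to a transvection modulo $Np$, contradicting the maximality of $a$.

\textbf{Step 2: the available variations.} Conjugating $g_i$ by an element of $\Gamma(N)$ changes $B'$ by an arbitrary element of the image of $1-\operatorname{Ad}t_i$. This image consists of the traceless matrices of the form $y\varphi+u_i\eta$, and is stable under conjugation by every $t_l$. The sum of these three images is
\[
\mathfrak d=\{A:\tr A=0,\ \pi(A)=0\}.
\]
So $B'$ can be made any traceless matrix with $\pi(B')=\pi_0$.

Choose a complement $H$ to $W$ such that $\pi_0$ is nonzero on $H\cap\ker\varphi$, and choose $w\in H$ with $\varphi(w)=1$. Identifying $V/W$ with $H$, let $B'$ agree with $\pi_0$ on $\ker\varphi$. The trace condition confines $B'w$ to an affine hyperplane in $H$. Choose it outside $\langle w\rangle$ and outside a fixed line in $\pi_0(H\cap\ker\varphi)$. Then $B'$ has image in $H$, and $B'|_H$ is nonscalar of rank at least two.

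\textbf{Step 3: lifting.} Lift $H$ to a summand $\ker\Psi$, where $\Psi\colon V\to\Z_p^2$ is surjective. We have $\Psi B'\equiv0\pmod p$. The map $A\mapsto\Psi A$ sends $\mathfrak d$ onto $\Hom(\F_p^n,\F_p^2)$. Indeed, maps with image in $W$ give every value, and their trace can be corrected by a multiple of $w\varphi$.

As in Step 2, conjugations by elements of $\Gamma(Np^j)$ change $B'$ modulo $p^{j+1}$ by an arbitrary element of $p^j\mathfrak d$. Successive corrections for $j=1,2,\dots$ therefore converge to a choice of $T$ with $\Psi B'=0$, without changing $B'$ modulo $p$. Now $XT^{-1}\in P(H)$.

If $B'|_H$ has support at least two modulo $p$, it is $2$-free by \cref{lem-free}. Otherwise it has the form $\lambda+f\eta$, and $\lambda\ne0$ because its rank is at least two. In both cases $XT^{-1}$ is prepared.
\end{proof}

\begin{proof}[Proof of \cref{thm-local}]
By the opening discussion and \cref{lem-smooth}, we may assume that $\delta_p(g)=1$, $\theta=1$ and $\dim\ker(\overline X-1)\ge2$. There are three cases.
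\begin{itemize}
\item \textbf{$n$ odd.} The identity belongs to $\Omega_g$. Any other $X$ is a product of $1+(n-1)/2$ admissible blocks, by \cref{lem-two,lem-exact}.

\item \textbf{$n$ even and $\overline X=1$.} By \cref{lem-three,lem-exact}, $X$ is an element of $D_gC_g$ multiplied by at most $(n-2)/2$ admissible blocks.

\item \textbf{$n$ even and $\overline X\ne1$.} Then $\overline X$ is nonscalar, and there is a transvection $t=1+u'\varphi'$ for which $\overline Xt^{-1}$ has support at least two. Any $t$ will do if $\overline X$ has support at least three. Otherwise $\overline X=\zeta+A$ with $\rank A\in\{1,2\}$, and we choose $u'$ outside the column space of $A$ and $\varphi'$ outside its row space. Take $g_1\in C_g$ with $g_1\equiv ct$. By \cref{lem-free}, the matrix $Xg_1^{-1}$ is prepared on $V$ at level one. By \cref{lem-exact} it is a product of $n/2$ admissible blocks.
\end{itemize}
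In each case \cref{lem-admissible} gives $X\in\Omega_g$.
\end{proof}

\begin{remark}[Sharpness]
If $\gcd(n,p-1)>1$, the scalar targets used in \cref{lem-lower} show that $n+1$ letters are necessary for a transvection. Thus $\Delta(\SL_n(\Z_p))=n+1$ for such primes $p\ge7$ and all $n\ge n_0$.
\end{remark}

\section{The conjugation diameter}\label{sec-main}

It remains to share the work between the seeds. Passing from congruences to an identity over $\Z$ is done only once, and there are only three small primes. This is why the error does not grow with the number of seeds.

\begin{theorem}[Integral diameter]\label{thm-main}
Put $\kappa_0=8\kappa+3$. For all $n\ge n_0$ and $k\ge1$,
\[
k(n+1)\le\Delta_k(\SL_n(\Z))\le k(n+1)+\kappa_0 .
\]
\end{theorem}

\begin{proof}
The lower bound is \cref{lem-lower}(i). For the upper bound, let $g_1,\dots,g_k$ normally generate $\SL_n(\Z)$, allowing repetitions, and fix a target $X$. We may assume that $g_1$ is nonscalar. Let $N$ be its level, and put $m=\lceil n/2\rceil+\kappa$.

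Assign each prime $p\mid N$ to a seed $g_i$ that is nonscalar modulo $p$. Necessarily $i\ge2$. For each $i\ge2$, fix a shape for a word $W_i$ in the seed $g_i$. If one of $2,3,5$ is assigned to $g_i$, use the shape $D_{g_i}^m$. Otherwise use the shape $\Omega_{g_i}$.

Let $p\mid N$ be assigned to $g_i$. By \cref{prop-excess}(ii) or \cref{thm-local}, the word $W_i$ takes every value in $\SL_n(\Z_p)$ as its conjugators vary. Choosing the conjugators of the other words arbitrarily, we can therefore solve
\[
W_2\cdots W_k=X\quad\text{in }\SL_n(\Z_p).
\]

The shapes do not depend on $p$. By the Chinese remainder theorem and the surjectivity of $\SL_n(\Z)\to\SL_n(\Z/N)$, we can choose integral conjugators for which
\[
X(W_2\cdots W_k)^{-1}\in\Gamma(N).
\]
By \cref{prop-excess}(i), this element is a product of $2m\le n+1+2\kappa$ letters from $g_1$. At most three of the words $W_i$ have length $2m$, and the others have length $n+1$. The total number of letters is at most $k(n+1)+8\kappa$, which is within the stated bound.
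\end{proof}

\begin{remark}[The remaining constant]
The excess over $k(n+1)$ has two sources: the small primes in \cref{thm-local}, and the first and last steps of \cref{prop-cover}, the latter of which uses bounded generation. Whether $\Delta_k(\SL_n(\Z))=k(n+1)$ holds exactly for large $n$ is left open.
\end{remark}

\end{document}
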